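# A short proof of the reverse entropy power inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Bobkov–Madiman reverse entropy power inequality for convex measures using only textbook properties of entropy. The proof does not use Milman's theorem, the slicing theorem, or even the Brunn–Minkowski inequality. Its main step is that conditioning on a weak Gaussian observation halves the log-determinant of the covariance, up to an additive term, at a small cost in entropy. We also obtain a short proof of Milman's reverse Brunn–Minkowski inequality, and extend the Bobkov–Madiman theorem to every exponent $\beta>n$.

## 1. Introduction

For a random vector $X$ in $\mathbb R^n$ with density $f$, write
$$h(X)=h(f)=-\int f\log f,\qquad H(X)=e^{2h(X)/n}.$$
Let $\mathcal C_\beta$ be the class of probability densities $f=V^{-\beta}$ with $V:\mathbb R^n\to(0,\infty]$ convex. These classes shrink as $\beta$ grows, since $V^a$ is convex for $a\ge1$. Each contains all log-concave densities.

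**Theorem 1.** *Let $X,Y$ be independent random vectors in $\mathbb R^n$ with densities in $\mathcal C_\beta$, where $\beta\ge 2n$. There are linear volume-preserving maps $u_1,u_2$ such that*
$$H(u_1X+u_2Y)\le C\,\big(H(X)+H(Y)\big),\tag{1}$$
*where $C$ is an absolute constant.*

This contains the main theorem of Bobkov and Madiman [1, Theorem 1.1]. They assume $\beta\ge\max\{\beta_0n,2n+1\}$ with $\beta_0>2$, and allow $C$ to depend on $\beta_0$.

### Previous proofs

The proof in [1] combines Borell's theory of convex measures, estimates for their effective supports, submodularity of entropy, and V. Milman's theorem on $M$-ellipsoids [15]. The last ingredient carries the main difficulty. The principal routes to it are the following.

* The classical proofs use the local theory of Banach spaces [15, 16].
* Giannopoulos, Paouris and Vritsiou [8] gave a convex-geometric proof. It first establishes the reverse Santaló inequality, using Klartag's exponential tilts [10], Ball's bodies, the Rogers–Shephard inequality and duality of covering numbers.
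* By an observation going back to Ball, the slicing theorem implies Milman's theorem. It also gives the log-concave case of (1) directly [1, §10]. Slicing was proved by Klartag and Lehec [11], using a bound of Guan.

The shortest proofs of slicing that I know are [12] and [9]. Klartag and Lehec [12] use Itô calculus and a strong thin-shell inequality. Kipp and E. Milman [9] use the Brenier map, Caffarelli's regularity and contraction theorems, the twice-differentiated Monge–Ampère equation, and the Gaussian Poincaré inequality.

### What is new

Sections 2–4 prove Theorem 1 with none of these tools. The main new point is the iteration in Lemma 4.

The statement of that lemma is known, up to constants, from Klartag's work [10], where it relies on the reverse Santaló inequality. The elementary inequality (4) in our proof appears in [12], and the change of variables behind it goes back to [10]. In [12] it is paired with a lower bound on the conditional covariance, which is where the deep tools enter. We need no such bound. We read (4) as a contraction and iterate it, doubling the strength of the observation each time.

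The passage from convex bodies to convex measures is also shortened. It needs no convexity of convolutions, which was the source of the restriction $\beta>2n$ in [1]. Bobkov and Madiman asked how the constant behaves for the remaining $\beta>n$, and showed that no single constant serves all convex measures [1, 2]. In Section 5, using Prékopa's theorem in addition, we obtain the following answer.

**Theorem 2.** *Inequality (1) holds for every $\beta>n$. With $\gamma=\beta-n$, the best constant $C(n,\beta)$ satisfies*
$$\tfrac12e^{1/\gamma}\le C(n,\beta)\le \exp\big(20+72\max\{1,1/\gamma\}\big).$$

The numerical constants are not optimized. The argument does not prove the slicing theorem, which gives a much better constant in the log-concave case.

## 2. Entropy facts

Write $|K|$ for volume. We use the following standard facts [3].

* **(E1)** If $q\ge0$ and $\int q\le1$, then $h(Z)\le-\mathbb E\log q(Z)$. In particular, $h(Z)\le\log|K|$ if $Z$ takes values in $K$.
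* **(E2)** $h(Z)\le\frac12\log\det(2\pi e\operatorname{Cov}Z)$, with equality for Gaussian $Z$.
* **(E3)** $h(Z,Z')=h(Z)+h(Z'\mid Z)$. Conditioning does not increase entropy, and volume-preserving affine maps preserve it.

They give a variant of the entropic Ruzsa triangle inequality (compare [14]).

**Lemma 3.** *Suppose that $U$, $W$ and the pair $(X,Y)$ are independent, and that $U$, $W$ and $X+Y$ have bounded densities. Then*
$$h(X+Y)+h(U)+h(W)\le h(U+W)+h(X+U)+h(Y+W).$$

*Proof.* All densities below, including the conditional ones, are bounded, so all entropies lie in $(-\infty,\infty]$. By (E3),
$$\begin{aligned}
h(X+Y)+h(U)+h(W)&=h(X+Y)+h(X+U,\,Y+W\mid X,Y)\\
&\le h(X+Y,\,X+U,\,Y+W)\\
&=h(U+W,\,X+U,\,Y+W)\\
&\le h(U+W)+h(X+U)+h(Y+W).
\end{aligned}$$
The third line uses the volume-preserving map $(s,a,b)\mapsto(a+b-s,a,b)$. ∎

## 3. The key lemma

**Lemma 4.** *For every convex body $K\subset\mathbb R^n$ there is a random vector $U$ in $K$, with bounded density, such that*
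$$h(U)\ge\log|K|-2n,\qquad \det(\operatorname{Cov}U)^{1/n}\le2|K|^{2/n}.$$

The conditioning in the proof is a discrete form of Eldan's stochastic localization [6], viewed as a Gaussian channel as in [5]. Iteration with summable losses also underlies the classical proofs of Milman's theorem.

*Proof.* By scaling, assume $|K|=1$. Let $\mathcal P$ be the set of bounded probability densities vanishing outside $K$. For $p\in\mathcal P$ put $\ell(p)=\log\det\operatorname{Cov}(p)$. Both $h(p)$ and $\ell(p)$ are finite, and (E1) and (E2) give
$$h(p)\le0,\qquad 2h(p)\le\ell(p)+n\log(2\pi e).\tag{2}$$

**One observation.** Fix $p\in\mathcal P$ and $t>0$. Let $Z$ have density $p$, and put
$$A=2t\operatorname{Cov}(p)^{-1},\qquad \Theta=AZ+G,$$
where $G\sim N(0,A)$ is independent of $Z$. By Bayes' formula, the conditional density of $Z$ given $\Theta=\theta$ is
$$p_\theta(x)=p(x)\exp\big(\langle\theta,x\rangle-\tfrac12\langle Ax,x\rangle-\Lambda(\theta)\big),$$
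where $\Lambda(\theta)$ normalizes the integral. Clearly $p_\theta\in\mathcal P$.

Since $\operatorname{Cov}\Theta=(1+2t)A$, the chain rule and (E2) show that little entropy is lost:
$$h(p)-\mathbb E\,h(p_\Theta)=h(\Theta)-h(G)\le\tfrac n2\log(1+2t)\le nt.\tag{3}$$

Differentiating under the integral sign shows that $\nabla\Lambda(\theta)$ is the mean of $p_\theta$, and that $\nabla^2\Lambda(\theta)=\operatorname{Cov}(p_\theta)$. The mean lies in $K$ because $K$ is convex. The covariance is positive definite, so $\nabla\Lambda$ is injective. Changing variables,
$$\int_{\mathbb R^n}e^{\ell(p_\theta)}\,d\theta=\int_{\mathbb R^n}\det\nabla^2\Lambda=|\nabla\Lambda(\mathbb R^n)|\le1.$$
Apply (E1) with $q(\theta)=e^{\ell(p_\theta)}$, and use $h(\Theta)\ge h(\Theta\mid Z)=h(G)$:
$$\mathbb E\,\ell(p_\Theta)\le-h(\Theta)\le-h(G)=\tfrac12\ell(p)-\tfrac n2\log(4\pi e t).\tag{4}$$
The expectations in (3) and (4) are finite. Indeed, $h$ and $\ell$ are bounded above on $\mathcal P$, while (3) and (2) bound the expectations below.

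**Iteration.** Define
$$\Phi(t)=\sup_{p\in\mathcal P}\,\big[h(p)-t\,\ell(p)\big].$$
By (3) and (4),
$$\Phi(2t)\ge\mathbb E\big[h(p_\Theta)-2t\,\ell(p_\Theta)\big]\ge h(p)-t\,\ell(p)+nt\log(4\pi t).$$
Taking the supremum over $p$ gives
$$\Phi(2t)\ge\Phi(t)+nt\log(4\pi t).\tag{5}$$
The uniform density shows that $\Phi(t)\ge-t\,\ell(\mathbf 1_K)$, and this lower bound tends to $0$ as $t\to0$. Applying (5) with $t=2^{-k}$ for $k\ge3$ therefore yields
$$\Phi(\tfrac14)\ge n\sum_{k\ge3}2^{-k}\log(4\pi2^{-k})=\tfrac n4\log\tfrac\pi4>-\tfrac n4\log2.$$
Here we used $\sum_{k\ge3}2^{-k}=\frac14$ and $\sum_{k\ge3}k2^{-k}=1$.

Hence some $p\in\mathcal P$ satisfies
$$\ell(p)\le4h(p)+n\log2.$$
The first inequality in (2) now gives $\ell(p)\le n\log2$. The second gives $h(p)\ge-\frac n2\log(4\pi e)\ge-2n$. Let $U$ have density $p$. ∎

## 4. Proof of Theorem 1

For $X$ with density $f$, put
$$J=-\log f,\qquad \Delta(X)=\mathbb E\,|J(X)-h(X)|.$$

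**Lemma 5.** *If $f\in\mathcal C_\beta$ with $\beta>n$, then $f$ is bounded and $h(X)$ is finite. If $\beta\ge2n$, then $\Delta(X)\le10n$.*

*Proof.* Fix $y$ with $f(y)>0$, and fix $r>0$. Put $\lambda=e^{-r/\beta}$ and $B=\{x:J(x)\ge J(y)+r\}$. For $x\in B$ we have $V(y)\le\lambda V(x)$, so convexity gives $V(\lambda x+(1-\lambda)y)\le2\lambda V(x)$. Therefore
$$1\ge\lambda^n\int_Bf(\lambda x+(1-\lambda)y)\,dx\ge\lambda^n(2\lambda)^{-\beta}\,\mathbb P(X\in B).$$
Thus $\mathbb P(J(X)-J(y)\ge r)\le\min\{1,2^\beta e^{-r(\beta-n)/\beta}\}$. Integrating over $r$,
$$\mathbb E\,(J(X)-J(y))_+\le M:=\frac{\beta}{\beta-n}\,(\beta\log2+1).$$
Since $M$ does not depend on $y$, the function $J$ is bounded below. So $f$ is bounded and $J(X)$ is integrable. Choosing $y$ with $J(y)\le\mathbb EJ(X)=h(X)$ gives
$$\Delta(X)=2\,\mathbb E(J(X)-h(X))_+\le2M.$$
If $\beta\ge2n$, we may take $\beta=2n$, and then $2M=8n\log2+4\le10n$. ∎

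Theorem 1 follows from the next proposition with $d=10$. As in [13, 1], we pass to a level set of the density. The comparison density in (7) is the one used by Cover and Zhang [4].

**Proposition 6.** *Let $X,Y$ be independent with densities in $\mathcal C_\beta$, where $\beta>n$. If $d>0$ and $\Delta(X),\Delta(Y)\le dn$, then (1) holds with $C=e^{20+24d}$.*

*Proof.* Write $h=h(X)$, and consider the convex set $K=\{J\le h+2dn\}$. By Markov's inequality, $|J(X)-h|\le2dn$ with probability at least $\frac12$. On this event $X\in K$ and $f(X)\le e^{-h+2dn}$. Also $f\ge e^{-h-2dn}$ on $K$. Hence
$$\tfrac12e^{h-2dn}\le|K|\le e^{h+2dn}.$$
A convex set of finite positive volume is bounded, so $K$ is a convex body up to a null set. Lemma 4 gives a random vector $U\in K$, which we take independent of $(X,Y)$, with
$$h(U)\ge h-(2d+3)n,\qquad \sigma^2:=\det(\operatorname{Cov}U)^{1/n}\le2e^{4d}H(X).\tag{6}$$

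Since $V$ is convex and $U\in K$,
$$J\Big(\frac{X+U}2\Big)\le\max\{J(X),J(U)\}\le h+2dn+|J(X)-h|.$$
So (E1), with $q(x)=2^{-n}f(x/2)$, and (6) give
$$h(X+U)\le n\log2+h+3dn\le h(U)+(5d+4)n.\tag{7}$$

Put $u_1=\sigma(\operatorname{Cov}U)^{-1/2}$. Then $\det u_1=1$ and $\operatorname{Cov}(u_1U)=\sigma^2I$. Construct $W$ and $u_2$ from $Y$ in the same way, with $X,Y,U,W$ independent. By (E2) and (6),
$$H(u_1U+u_2W)\le4\pi e\cdot e^{4d}\,\big(H(X)+H(Y)\big).$$
Apply Lemma 3 to $u_1X,u_2Y,u_1U,u_2W$. The maps $u_i$ preserve entropy, so (7) and its analogue for $Y$ give
$$h(u_1X+u_2Y)\le h(u_1U+u_2W)+(10d+8)n.$$
Since $4\pi e<e^4$, the last two displays prove the proposition. ∎

This completes the proof of Theorem 1.

## 5. Two complements

### 5.1. Milman's reverse Brunn–Minkowski inequality

Let $K,L$ be convex bodies, not necessarily symmetric. Take independent $U\in K$ and $W\in L$ from Lemma 4. After applying a volume-preserving linear map to each body, we may assume that $U$ and $W$ have scalar covariance matrices.

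Independently of $U,W$, take $Z$ uniform on $K+L$. Let $X$ be the point of least norm in $K\cap(Z-L)$, and let $Y=Z-X$. Then $X+U\in2K$, so $h(X+U)-h(U)\le(2+\log2)n$. The same bound holds for $Y$ and $W$. Lemma 3 and (E2) give Milman's inequality:
$$|K+L|^{2/n}=H(X+Y)\le16e^8H(U+W)\le e^{15}\big(|K|^{2/n}+|L|^{2/n}\big).$$

### 5.2. Proof of Theorem 2

**Upper bound.** The classes $\mathcal C_\beta$ are nested, so we may assume $\gamma\le1$. We claim that if $X$ has density $V^{-\beta}\in\mathcal C_\beta$, then
$$\operatorname{Var}\log V(X)\le\sum_{k\ge0}(\gamma+k)^{-2}.\tag{8}$$
The right side is at most $\pi^2/(6\gamma^2)$. As $\beta\le2n$, this gives $\Delta(X)\le\beta\pi/(\sqrt6\,\gamma)\le3n/\gamma$. Proposition 6 with $d=3/\gamma$ then proves the upper bound.

Inequality (8) is a weak form of the varentropy bound of Fradelizi, Li and Madiman [7]. We include a proof from Prékopa's theorem [17], which states that marginals of log-concave functions are log-concave.

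Let $T$ be a gamma variable with shape $\beta$ and scale $1$, independent of $X$. Put $S=T/V(X)$. The density of $S$ is proportional to
$$s^{\beta-1}\int e^{-sV(x)}\,dx=s^{\gamma-1}g(s),\qquad g(s)=\int e^{-sV(z/s)}\,dz.$$
The function $(z,s)\mapsto sV(z/s)$ is convex for $s>0$, so $g$ is log-concave.

Let $S'$ be an independent copy of $S$. The ratio $R=S/(S+S')$ has density proportional to $(r(1-r))^{\gamma-1}w(r)$ on $(0,1)$, where
$$w(r)=\int_0^\infty t^{2\gamma-1}g(tr)\,g(t(1-r))\,dt.$$
The integrand is log-concave in $r$ and symmetric about $\frac12$. Thus $w$ is a nonincreasing function of $|r-\frac12|$, whereas $\log^2\frac r{1-r}$ is an increasing one. By Chebyshev's association inequality,
$$2\operatorname{Var}\log S=\mathbb E\log^2\frac R{1-R}$$
is at most its value for constant $w$. Constant $w$ arises when $S$ is a gamma variable with shape $\gamma$, and in that case $\operatorname{Var}\log S=\sum_{k\ge0}(\gamma+k)^{-2}$. Finally, $\operatorname{Var}\log V(X)\le\operatorname{Var}\log S$ because $T$ and $X$ are independent. This proves (8).

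**Lower bound.** Let $X,Y$ be independent, each with density $\gamma x_1^{-\beta}$ on the convex set
$$\{x:\ x_1>1,\ \ 0<x_i<x_1\text{ for }2\le i\le n\}.$$
This density belongs to $\mathcal C_\beta$, and $\log X_1$ is exponential with rate $\gamma$. For $m\ge1$, the law of $X$ conditioned on $X_1>m$ is the law of $mX$.

Condition on which of $X,Y$ has the smaller first coordinate, and on the value of that vector. If that coordinate equals $m$, the other vector has conditional entropy $h(X)+n\log m$. So for any volume-preserving linear maps $u_1,u_2$,
$$h(u_1X+u_2Y)\ge h(X)+n\,\mathbb E\log\min\{X_1,Y_1\}=h(X)+\frac n{2\gamma}.$$
Hence $H(u_1X+u_2Y)\ge\frac12e^{1/\gamma}\big(H(X)+H(Y)\big)$. ∎
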